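\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title{Convergence to equilibrium and absence of coarsening for the one-dimensional Cahn-Hilliard equation with single-well potential and degenerate mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cahn-Hilliard equation with degenerate mobility and single-well potential models the aggregation of cells. It has steady states made of compactly supported droplets, whose positions and masses are free parameters. For a given total mass these states form continua on which the energy is not constant, so the \L ojasiewicz-Simon method does not apply. We prove that, in one space dimension, every weak solution converges to a single steady state as $t\to\infty$. There is no restriction on the size of the data, and the droplets of the limit may touch. For the potential used in applications, we also prove that every configuration of separated droplets is stable, although with two or more droplets it is not a local minimizer of the energy. Near such a configuration the energy relaxes like $O(1/t)$ and coarsening stops.
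\end{abstract}

\noindent 2010 \textit{Mathematics Subject Classification.} 35B40; 35B35; 35K65; 35Q92
\newline\textit{Keywords and phrases.} Degenerate Cahn-Hilliard equation; Convergence to equilibrium; Droplets; Living tissues

\section{Introduction}

The formation of cell aggregates is commonly described by the Cahn-Hilliard equation with a degenerate mobility \cite{BP,CBCB,Ag}. On an interval $\Omega=(0,L)$, with zero-flux boundary conditions, it reads
\begin{equation}\label{eq:CH}
\p_t n+\p_x J=0,\qquad J=-b(n)\,\p_x\mu,\qquad \mu=-\gamma n_{xx}+\psi'(n)\qquad\text{in }\Omega\times(0,\infty),
\end{equation}
\begin{equation}\label{eq:BC}
n_x=J=0\qquad\text{on }\p\Omega\times(0,\infty),
\end{equation}
where $n\in[0,1]$ is the volume fraction of cells.

The degeneracy of $b$ allows regions without cells, and this produces a large number of steady states with the same mass. Perthame and Poulain \cite{PP} point to this multiplicity as the main interest of the long-time problem. For a relaxed version of \eqref{eq:CH}, they prove that steady states are approached along subsequences of times. Our purpose is to decide, for \eqref{eq:CH} itself, whether solutions settle down and whether several aggregates can coexist forever.

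\medskip
We assume that the potential is of single-well type, with a degenerate concavity at $0$: for some $s_0\in(0,1)$,
\begin{equation}\label{eq:psi}
\psi\text{ is real analytic on }[0,1),\qquad \psi''(0)=0,\qquad \psi''<0\text{ on }(0,s_0),\qquad \psi''>0\text{ on }(s_0,1).
\end{equation}
The mobility vanishes linearly at $0$ and compensates the singularity of $\psi$ at $1$:
\begin{equation}\label{eq:b}
b(s)=s\,a(s),\quad a\in C^2([0,1]),\quad a>0\text{ on }[0,1),\quad a(1)=0,\quad \lim_{s\to1}b(s)\psi''(s)\in(0,\infty).
\end{equation}
In particular $\psi'(s)\to\infty$ as $s\to1$. These assumptions hold for the standard choice \cite{Ag,PP}
\begin{equation}\label{eq:example}
\psi(s)=-(1-n^*)\Big(\ln(1-s)+s+\frac{s^2}2\Big)-\frac{s^3}3,\qquad b(s)=s(1-s)^2,\qquad n^*\in(0,1).
\end{equation}
We assume \eqref{eq:psi}--\eqref{eq:b} throughout. Without loss of generality $\gamma=1$ and $\psi(0)=\psi'(0)=0$. The mass $M=\int_\Omega n$ is conserved, and we take $0<M<L$, the two extreme cases being trivial. The energy and its dissipation are
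\[
E[n]=\int e(n),\qquad e(n)=\frac12n_x^2+\psi(n),\qquad D=\int\frac{J^2}{b(n)}.
\]

The steady states that vanish somewhere are sums of \emph{droplets}, that is, of compactly supported solutions of $-U''+\psi'(U)=\nu$ with zero slope at their edges. Each droplet has its own position and its own constant $\nu$. Moving mass from one droplet to another gives a nearby steady state with a different energy. Hence no inequality $|E-E_\infty|^{1-\vartheta}\le C\sqrt D$ can hold near such a state. We prove two results.
\begin{itemize}
\item \emph{Every weak solution converges in $H^1(\Omega)$, as $t\to\infty$, to a single steady state} (Theorem~\ref{th:conv}). Neither uniqueness nor an entropy inequality is used.
\item \emph{For the model \eqref{eq:example}, every configuration of separated droplets is Lyapunov stable in $H^1(\Omega)$.} Nearby solutions converge to a configuration with the same number of droplets, with $E[n(t)]-E[n_\infty]\le C/t$ (Theorem~\ref{th:stab}). This includes positive data, for which the droplets are initially connected.
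\end{itemize}

For a constant mobility, convergence to a single steady state goes back to Zheng \cite{Zh} in one dimension. It was proved in higher dimension by Rybka and Hoffmann \cite{RH} and, for logarithmic potentials, by Abels and Wilke \cite{AW}, using the \L ojasiewicz-Simon inequality \cite{Si}. Positive non-constant mobilities are treated in \cite{CGGG}. In all these cases the limit has one chemical potential in the whole domain. Moreover, in one dimension only monotone states are local minimizers of the energy \cite{CGS}, which is the reason for coarsening.

For degenerate mobilities, weak solutions were constructed by Elliott and Garcke \cite{EG} and, for single-well potentials, by Agosti \textit{et al.} \cite{Ag}; see \cite{CGR} for a recent account. To our knowledge, convergence of the whole trajectory has been proved only when the candidate limits can be singled out in advance. Examples are constant states \cite{EPPS} and states fixed by an external potential \cite{BCS,EPS}. For the related unstable thin-film equations, Laugesen and Pugh \cite{LP1,LP2} analyzed the droplet steady states and observed convergence to them numerically. Convergence is not a formal consequence of the gradient structure. For a cubic mobility, the computations and asymptotics of Lister \textit{et al.} \cite{Li} show droplets that keep sliding over the thin film around them at very late times.

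We follow the centers $X_i$ and the chemical potentials $\nu_i$ of the droplets, in the spirit of modulation theory \cite{We,CP} and of the formal reduced models for dewetting films \cite{GW,GORS}. Their velocities are bounded by $\sqrt D$, which is only known to be square integrable in time. Three facts make up for this. First, a second-moment identity shows that the layer of cells left between the droplets is square integrable in time. Second, the energy balance between two consecutive droplets implies that $\sum_i\Phi(\nu_i)$ is almost conserved for infinitely many functions $\Phi$; this fixes the shapes. Third, up to an error $O(D)$, the stress at the edge of a droplet is attractive, and it vanishes next to an empty region; this fixes the positions.

In Section~\ref{sec:weak} we establish the stress and energy identities and describe the limit points of a solution. Section~\ref{sec:near} contains the inequalities that hold near a droplet configuration. We prove convergence in Section~\ref{sec:conv} and stability in Section~\ref{sec:stab}. The last section lists what remains open.

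\section{Weak solutions and steady states}\label{sec:weak}

\subsection{Weak solutions}

A \emph{weak solution} is a pair $(n,J)$ such that
\[
n\in L^\infty(0,\infty;H^1(\Omega))\cap L^2_{\rm loc}([0,\infty);H^2(\Omega)),\quad 0\le n\le1,\quad J=\sqrt{b(n)}\,j,\quad j\in L^2(\Omega\times(0,\infty)),
\]
with $n_x=0$ on $\p\Omega$, with $\ddt\int_\Omega n\varphi=\int_\Omega J\varphi_x$ for all $\varphi\in H^1(\Omega)$, and, for a.e.\ $t$,
\begin{equation}\label{eq:flux}
\int_\Omega J\eta=-\int_\Omega\big[n_{xx}\,(b(n)\eta)_x+(b\psi'')(n)\,n_x\,\eta\big]\qquad\forall\eta\in H^1_0(\Omega).
\end{equation}
The integral defining $D$ is taken over $\{b(n)>0\}$, so $D\in L^1(0,\infty)$. The solutions constructed in \cite{EG,Ag,PP} have these properties. Indeed, they are limits of approximations with mobilities $B_\epsilon\to b$, for which the energy estimate bounds $J_\epsilon/\sqrt{B_\epsilon(n_\epsilon)}$ in $L^2(\Omega\times(0,\infty))$.

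We extend $n$ as an even function and $J$ as an odd function on $\T=\R/2L\mathbb Z$, and we identify them with periodic functions on $\R$. The equations then hold on $\T$. From now on $E$, $D$ and the norms are computed on $\T$. The function $Y(x,t)=\int_0^xn$ satisfies $\p_tY=-J$ and is bounded in $H^2(-L,L)$. By interpolation,
\begin{equation}\label{eq:cont}
\|n(t)-n(s)\|_\infty\le C\Big(\int_s^t\sqrt D\Big)^{1/4}.
\end{equation}

We call a time \emph{regular} if $n\in H^2(\T)$, $D<\infty$ and \eqref{eq:flux} holds at that time. Almost every time is regular. At a regular time, $n$ is of class $H^3_{\rm loc}$ in $\{0<n<1\}$ and $J=-b(n)\mu_x$ there. On each component of this set,
\begin{equation}\label{eq:mu}
|\mu(y)-\mu(x)|\le\sqrt D\,\Big|\int_x^y\frac1{b(n)}\Big|^{1/2}.
\end{equation}

Let $\omega$ be the set of limit points of $n(t)$ in $C(\T)$ as $t\to\infty$. It is non-empty, compact and connected. By \eqref{eq:cont}, each $\bar n\in\omega$ is the limit of a sequence $n_k=n(t_k)$ with $t_k\to\infty$ regular and $D_k=D(t_k)\to0$. By \eqref{eq:mu}, $n_k\to\bar n$ in $C^2$ on compact subsets of $\{0<\bar n<1\}$, and $\psi'(\bar n)-\bar n_{xx}$ is constant on each component of this set.

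\begin{proposition}[Separation from $1$]\label{pr:sep}
There are $s^*<1$ and $T_0$ such that $n\le s^*$ for $t\ge T_0$.
\end{proposition}

\begin{proof}
It suffices to prove that $\max\bar n<1$ for $\bar n\in\omega$. Otherwise, since $M<L$, a component of $\{0<\bar n<1\}$ has an endpoint where $\bar n=1$. By symmetry we may take it to be the right endpoint. Near this point $\bar n_{xx}>0$, because $\psi'(1)=\infty$, and therefore $\bar n_x>0$. Fix $x_0$ so close to it that these inequalities hold at $x_0$ and that $1/b\le C\psi''$ from slightly below $\bar n(x_0)$ up to $1$.

For large $k$, let $[x_0,x_k)$ be the largest interval on which $n_k<1$ and $n_{k,xx}>0$. There $n_{k,x}\ge c>0$. Since $n_k$ is $C^1$ and bounded by $1$, we have $n_k(x_k)<1$, hence $n_{k,xx}(x_k)=0$. Set $P_k=\psi'(n_k(x_k))-\psi'(n_k(x_0))\ge0$. Changing variables, $\int_{x_0}^{x_k}1/b(n_k)\le CP_k$, and \eqref{eq:mu} gives
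\[
P_k+n_{k,xx}(x_0)=\mu_k(x_k)-\mu_k(x_0)\le C\sqrt{D_kP_k}.
\]
Thus $n_{k,xx}(x_0)\le CD_k\to0$, which contradicts $\bar n_{xx}(x_0)>0$.
\end{proof}

From now on we only consider times at which $n\le s^*<1$, so that $b(n)$ is comparable to $n$.

\subsection{Stress and energy}

The \emph{stress} is
\[
\Pi=n\psi'(n)-\psi(n)-nn_{xx}+\tfrac12n_x^2 .
\]
It equals $n\mu-\psi(n)+\frac12n_x^2$ where $n>0$. Notice that $s\psi'(s)-\psi(s)=\int_0^sr\psi''(r)\,dr$ is $O(s^3)$ at $0$ and is non-positive on $[0,s_0]$.

\begin{proposition}[Stress]\label{pr:stress}
At a regular time, $\Pi\in H^1(\T)$ and, for $x<y$,
\begin{gather}
\Pi_x=-\frac J{a(n)},\qquad |\Pi(y)-\Pi(x)|\le C\Big(D\int_x^yn\Big)^{1/2},\label{eq:Pix}\\
\int_x^y\Pi=\int_x^y\Big(\frac32n_x^2+n\psi'(n)-\psi(n)\Big)-\big[nn_x\big]_x^y.\label{eq:vir}
\end{gather}
Moreover $\Pi=0$ at the zeros of $n$, and
\begin{equation}\label{eq:sign}
\Pi(x)\le C\sqrt{D\,n(x)}\qquad\text{if } n(x)\le s_0\text{ and }n_x(x)\ne0.
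\end{equation}
\end{proposition}

\begin{proof}
Taking $\eta=\varphi/a(n)$ in \eqref{eq:flux} gives \eqref{eq:Pix}, and \eqref{eq:vir} is an integration by parts. If $n(x)=0$, then $n_x(x)=0$. Dividing \eqref{eq:vir} by $y-x$ and letting $y\to x$, we find $\Pi(x)=0$.

For \eqref{eq:sign}, move from $x$ in the direction in which $n$ decreases, up to the first critical point $x_*$. Either $n(x_*)=0$ or $n_{xx}(x_*)\ge0$, and in both cases $\Pi(x_*)\le0$. Since $n\le n(x)$ between $x$ and $x_*$, we conclude with \eqref{eq:Pix}.
\end{proof}

\begin{proposition}[Local energy identity]\label{pr:energy}
Let $\zeta\in C^\infty(\T)$, or $\zeta\in C_c^\infty(\R)$ with integrals over $\R$. On any time interval where $n\le s^*$, the function $\int\zeta e(n)$ is absolutely continuous and
\begin{equation}\label{eq:loc}
\ddt\int\zeta e(n)=-\int\zeta\frac{J^2}{b(n)}+\int\big(\zeta'\mu-(\zeta'n_x)_x\big)J .
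\end{equation}
In particular $\ddt E[n]=-D$, and $n$ is continuous in time with values in $H^1$.
\end{proposition}

\begin{proof}
\textit{Step 1. Bernis inequality.} At a regular time we have
\begin{equation}\label{eq:Bernis}
\int_{\{n>0\}}\frac{n_x^6}{n^3}\le C\int_{\{n>0\}}nn_{xxx}^2\le C(1+D).
\end{equation}
The second inequality follows from $J=-b(n)\mu_x$. The first is due to Bernis \cite{Be}, and we include a proof. On the closure of a component of $\{|n_x|>\epsilon\}$, $n$ is positive and monotone. Write $n_x^2-\epsilon^2=z(n)$ there and set $f=z^{5/4}$, which vanishes at both ends. Integration by parts and Hardy's inequality $\int f'^2s^{-1}\ge\int f^2s^{-3}$ give
\[
-\int\frac{z''z^{3/2}}s\,ds=\frac{24}{25}\int\frac{f'^2}s\,ds-\frac45\int\frac{f^2}{s^3}\,ds\ge\frac4{25}\int\frac{z^{5/2}}{s^3}\,ds .
\]
By the Cauchy-Schwarz inequality and $2n_{xxx}=z''(n)n_x$,
\[
\int z^{5/2}s^{-3}\,ds\le C\int s\sqrt z\,z''^2\,ds\le C\int nn_{xxx}^2\,dx .
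\]
Summing over the components and letting $\epsilon\to0$ proves \eqref{eq:Bernis}.

\step{Step 2. Regularization.} Denote by a superscript $h$ the mollification in space with a kernel supported in $(-h,h)$. Then
\[
\ddt\int\zeta e(n^h)=\int\big[(\zeta\psi'(n^h))_x-(\zeta n^h_x)_{xx}\big]J^h .
\]
Since $n\in L^2_{\rm loc}(H^2)$, only the term $n^h_{xxx}J^h$ requires care as $h\to0$. Let $g=nn_{xxx}^2+J^2/n+n_x^6/n^3$ on $\{n>0\}$ and $g=0$ elsewhere. By \eqref{eq:Bernis}, $g$ is locally integrable in space and time. We claim that
\begin{equation}\label{eq:dom}
|n^h_{xxx}J^h|(x)\le\frac Ch\int_{x-h}^{x+h}g .
\end{equation}
Let $S$ be the maximum of $n$ on $[x-h,x+h]$. If $n\ge S/4>0$ on this interval, \eqref{eq:dom} follows from the Cauchy-Schwarz inequality. Otherwise $\sqrt S\le2\int|(\sqrt n)_x|$, so that $S^3\le Ch^5\int g$, with integrals over $[x-h,x+h]$. Then \eqref{eq:dom} follows from $|n^h_{xxx}|\le CSh^{-3}$ and $|J^h|^2\le CSh^{-1}\int g$.

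The right-hand side of \eqref{eq:dom} converges to $2Cg$ in $L^1$ and a.e. By dominated convergence, $n^h_{xxx}J^h\to\mathbf 1_{\{n>0\}}n_{xxx}J$ in $L^1$. This gives \eqref{eq:loc}, integrated between any two times. Continuity in $H^1$ follows from weak continuity and the continuity of $E$.
\end{proof}

\subsection{Steady states}

Let $q(s)=\psi(s)/s$. By \eqref{eq:psi}, $q'<0$ on an interval $(0,A_*)$ and $q'>0$ on $(A_*,1)$. Set $\nu_*=q(A_*)=\psi'(A_*)$. For $\nu\in(\nu_*,0)$, let $A\in(0,A_*)$ solve $q(A)=\nu$, and let $U=U(\cdot\,;\nu)$ solve
\begin{equation}\label{eq:U}
U_{xx}=\psi'(U)-\nu,\quad U(0)=A,\quad U_x(0)=0,\qquad\text{so that}\qquad \nu U-\psi(U)+\tfrac12U_x^2=0 .
\end{equation}
This even function decreases to $0$ at a point $w=w(\nu)>0$, where $U_x=0$ and $U_{xx}=-\nu>0$. We extend it by $0$ outside $[-w,w]$ and call it a \emph{droplet}. It is locally $C^{1,1}$ in $(x,\nu)$.

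The half-width $w(\nu)$ and the mass $m(\nu)=\int U$ are analytic. Both tend to infinity as $\nu\to\nu_*$, because $A_*$ is an equilibrium of \eqref{eq:U} for $\nu=\nu_*$. In particular $m$ is not constant. Also $w\to\infty$ as $\nu\to0$, because then $|U_{xx}|=o(A)$. Thus the condition $w\le L$ confines $\nu$ to a compact subset of $(\nu_*,0)$.

A \emph{droplet configuration} is an even function on $\T$ which is a finite sum of translated droplets whose supports have disjoint interiors. Two consecutive droplets either \emph{touch} or are separated by a \emph{gap}. The configuration is \emph{uniform} if it has no gap and all its droplets have the same $\nu$. Every droplet configuration is a stationary weak solution.

\begin{proposition}[Limit points]\label{pr:omega}
Each $\bar n\in\omega$ is either a positive solution of $\psi'(\bar n)-\bar n_{xx}=\mathrm{const}$, or a droplet configuration. Moreover $E[n(t)]\to E[\bar n]$ as $t\to\infty$.
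\end{proposition}

\begin{proof}
Let $n_k\to\bar n$ with $D_k\to0$. By \eqref{eq:Pix} and the local $C^2$ convergence, the stresses $\Pi_k$ converge uniformly to a constant $\bar\Pi$. On a component of $\{\bar n>0\}$ with chemical potential $\nu$, we have $\bar\Pi=\nu\bar n-\psi(\bar n)+\frac12\bar n_x^2$.

Suppose that $\bar n$ vanishes somewhere. At a minimum point of $n_k$ we have $\Pi_k\le0$ for large $k$, so $\bar\Pi\le0$. At an end of the component we find $\bar\Pi\ge0$. Hence $\frac12\bar n_x^2=\bar n\,(q(\bar n)-\nu)$. The maximum $A$ of $\bar n$ on the component satisfies $q(A)=\nu$ and $q\ge\nu$ on $(0,A)$, and it is not the equilibrium $A_*$. So $A<A_*$ and the component is a droplet. The widths are bounded below, so there are finitely many components.

In both cases $\bar n\in W^{2,\infty}$ and its stress equals $\bar\Pi$ a.e. Formula \eqref{eq:vir} over one period then gives $\int n_{k,x}^2\to\int\bar n_x^2$. We conclude by the monotonicity of $E$.
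\end{proof}

For $\bar n\in\omega$ and $n\le s^*$, an integration by parts gives
\begin{equation}\label{eq:H1}
\tfrac12\|n_x-\bar n_x\|_{L^2}^2\le E[n]-E[\bar n]+C\|n-\bar n\|_\infty .
\end{equation}

\section{Inequalities near a droplet configuration}\label{sec:near}

In this section $\bar n$ is a droplet configuration which is \emph{not uniform}. We work on a time interval where $\|n-\bar n\|_\infty\le\delta$ and $\|n\|_{H^1}\le C_0$. The number $\delta$ is small, depending on $\bar n$. The constants $c,C$ depend on $\bar n$ and $C_0$, and do not change when $\delta$ is decreased.

\subsection{Parameters}

On $\R$, write $\bar n=\sum_{i\in\mathbb Z}\bar U_i$ with $\bar U_i=U(\cdot-\bar X_i;\bar\nu_i)$. There are $N$ droplets per period, numbered from left to right with $\bar X_0<0\le\bar X_1$. The \emph{core} $K_i$ is the closed interval of center $\bar X_i$ and length $w(\bar\nu_i)$. Let $\chi_i\ge0$ be the rescaling to $K_i$ of a fixed even bump function which is positive at the origin.

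We define $(X_i,\nu_i)$ near $(\bar X_i,\bar\nu_i)$, and $U_i=U(\cdot-X_i;\nu_i)$, by the conditions
\begin{equation}\label{eq:orth}
\int(n-U_i)\,\chi_i\,\p_x\bar U_i=\int(n-U_i)\,\chi_i\,\p_\nu\bar U_i=0 .
\end{equation}
At $\bar n$ the Jacobian is diagonal, by parity, and invertible. So $(X_i,\nu_i)$ is a smooth function of two integrals of $n$ against smooth functions supported in $K_i$. The parameters respect periodicity and evenness, they are absolutely continuous in time, and
\begin{equation}\label{eq:speed}
|\dot X_i|+|\dot\nu_i|\le C\sqrt D .
\end{equation}
The edges of $U_i$ are $\alpha_i=X_i-w(\nu_i)$ and $\beta_i=X_i+w(\nu_i)$. We set $G_i=(\beta_i,\alpha_{i+1})$, which is empty if the two supports overlap, and
\[
\cU=\sum_{i\in\mathbb Z}U_i,\qquad v=n-\cU,\qquad \rho=\|v\|_{H^1}+\sum_{i=1}^N(\beta_i-\alpha_{i+1})_+,\qquad \cN^2=D+\rho^2 .
\]
Notice that $\|v\|_\infty\le C\delta$ and $\rho\le C$.

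\subsection{Estimates at a fixed time}

\begin{proposition}[Control by the dissipation]\label{pr:static}
At every regular time:
\begin{itemize}
\item[(i)] $\|\Pi\|_\infty+\|v\|_{C^2(K_i)}+\|\mu-\nu_i\|_{L^\infty(K_i)}\le C\sqrt D$;
\item[(ii)] $\Pi(\alpha_i)\le CD$ and $\Pi(\beta_i)\le CD$;
\item[(iii)] $|\Pi(\beta_i)|+|\Pi(\alpha_{i+1})|\le CD$ if $\bar U_i$ and $\bar U_{i+1}$ are separated by a gap;
\item[(iv)] $\rho\le CD^{1/3}$ and $\sum_{i=1}^N\int_{G_i}\Pi\ge c\rho^2-CD$.
\end{itemize}
\end{proposition}

\begin{proof}
We use $D$ only as an upper bound, so we may suppose that $D>0$.

\step{Step 1. Bound on the stress.} By \eqref{eq:Pix}, it suffices to bound $\Pi$ at one point. If $n$ has a zero, $\Pi$ vanishes there. Otherwise let $h=\min n>0$.

The function $\psi'(\bar n)-\bar n_{xx}$ equals $\bar\nu_i<0$ on the droplets and $0$ on the gaps. It is not constant, since $\bar n$ is not uniform. For a smooth $\varphi$, the integral $\int\mu\varphi=\int(\psi'(n)\varphi-n\varphi'')$ is continuous in $n$ for the uniform norm. Hence $\operatorname{osc}\mu\ge c$ and $\|\mu\|_\infty\le C\operatorname{osc}\mu$. On the other hand, \eqref{eq:mu} gives $\operatorname{osc}\mu\le C\sqrt{D/h}$. Thus $h\le\min(1,CD)$, and at a minimum point $|\Pi|=|h\mu-\psi(h)|\le C\sqrt D$.

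\step{Step 2. The cores.} Let $x_0$ be a maximum point of $n$ on $K_i$, and let $\nu'=q(n(x_0))$. The pair $(x_0,\nu')$ is close to $(\bar X_i,\bar\nu_i)$. Since $n_x(x_0)=0$, we have $\mu(x_0)-\nu'=\Pi(x_0)/n(x_0)$. By Step 1 and \eqref{eq:mu}, $|\mu-\nu'|\le C\sqrt D$ on $K_i$.

The functions $n$ and $U(\cdot-x_0;\nu')$ have the same Cauchy data at $x_0$. By Gronwall's lemma they differ by $O(\sqrt D)$ in $C^2(K_i)$. Hence their parameters $(X_i,\nu_i)$ and $(x_0,\nu')$ differ by $O(\sqrt D)$, and (i) follows.

When $D$ exceeds a fixed $D_0>0$, the other statements follow from (i) and $\rho\le C$. We now assume $D\le D_0$, and write $o(1)$ for a quantity that tends to $0$ with $D_0$.

\step{Step 3. From the core to the edge.} We treat the right edge; the left edge is symmetric. Let $\ell=\beta_i-x$ and $z=n-U_i$. On $[X_i,\beta_i]$, $U_i$ is comparable to $\ell^2$. On the right half of this interval, $-U_{i,x}$ is comparable to $\ell$.

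Let $k\ge1$ be a large constant, to be fixed before $D_0$. Let $x_1$ be the largest point of $[X_i,\beta_i-k\sqrt D]$ such that $n\ge U_i/2$ on $[X_i,x_1]$. On this last interval, (i) and \eqref{eq:mu} give $|\mu-\nu_i|\le C\sqrt{D/\ell}$. We have $z_{xx}=\psi'(n)-\psi'(U_i)-(\mu-\nu_i)$, and $\ell^{-1/2}$ is integrable. So Gronwall's lemma gives
\begin{equation}\label{eq:z}
|z|+|z_x|\le C\sqrt D\quad\text{on }[X_i,x_1],
\end{equation}
with $C$ independent of $k$. For $k$ large, it follows that
\begin{equation}\label{eq:decr}
n_x<0\quad\text{on }[X_i+w(\nu_i)/2,\;x_1].
\end{equation}

Let $\ell_1=\beta_i-x_1$. Either $\ell_1=k\sqrt D$, or $n(x_1)=U_i(x_1)/2$ and then $\ell_1^2\le C\sqrt D$ by \eqref{eq:z}. In both cases $n$ and $U_i$ are $o(1)$ at $x_1$, and $|\mu(x_1)-\nu_i|\le CD^{1/4}$. Subtracting the first integral in \eqref{eq:U} from $\Pi$, we get
\[
\Pi=n(\mu-\nu_i)+\nu_iz-\big(\psi(n)-\psi(U_i)\big)+U_{i,x}z_x+\tfrac12z_x^2 .
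\]
Therefore, with a constant in $O(\cdot)$ independent of $k$,
\begin{equation}\label{eq:Pi1}
\Pi(x_1)=(\nu_i+o(1))\,n(x_1)-(\nu_i+o(1))\,U_i(x_1)+O(\ell_1\sqrt D).
\end{equation}
If $n(x_1)=U_i(x_1)/2$, this gives $\Pi(x_1)\ge c\ell_1^2-C\ell_1\sqrt D$, whereas \eqref{eq:sign} gives $\Pi(x_1)\le C\ell_1\sqrt D$. For $k$ large this contradicts $\ell_1\ge k\sqrt D$. We fix such a $k$. Then $x_1=\beta_i-k\sqrt D$, and \eqref{eq:z} and \eqref{eq:Pi1} yield
\begin{equation}\label{eq:x1}
n(x_1)+|n_x(x_1)|\le C\sqrt D,\qquad \Pi(x_1)=(\nu_i+o(1))\,n(x_1)+O(D)\le CD .
\end{equation}

\step{Step 4. Between two droplets.} The analogous bounds hold at $x_2=\alpha_{i+1}+k\sqrt D$, and $n_x>0$ on $[x_2,X_{i+1}-w(\nu_{i+1})/2]$. Comparing with \eqref{eq:decr}, we see that $x_1<x_2$. Hence $(\beta_i-\alpha_{i+1})_+\le2k\sqrt D$.

Let $I_i=[x_1,x_2]$. On $I_i$ we have $\cU+|\cU_x|\le C\sqrt D$. Outside the intervals $I_i$, \eqref{eq:z} and the bound on the overlaps give $|v|+|v_x|\le C\sqrt D$.

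Let $S$ and $p$ be the maxima of $n$ and $|n_x|$ on $I_i$. Then $S\le C(\delta+\sqrt{D_0})$ is small, and $S\le C\sqrt D+Cp$. If $p>0$ is attained at an interior point, then $n>0$ and $n_{xx}=0$ there, and \eqref{eq:sign} gives $p^2\le C\sqrt{DS}+CS^3$. Otherwise $p\le C\sqrt D$. In all cases
\[
S+p\le C\big(\sqrt D+(DS)^{1/4}+S^{3/2}\big),\qquad\text{hence}\qquad S+p\le CD^{1/3}.
\]
This proves $\rho\le CD^{1/3}$. We also have $\rho^2\le CD+C\sum_i\int_{I_i}n_x^2$. Since $|I_i\setminus G_i|\le C\sqrt D$, we deduce from (i), \eqref{eq:vir}, \eqref{eq:x1} and $S^3\le CD$ that
\[
\int_{G_i}\Pi=\int_{I_i}\Pi+O(D)=\frac32\int_{I_i}n_x^2+O(D).
\]
This proves (iv).

We now know that $|n_x|\le C$ everywhere, so $n\le C\sqrt D$ on $[x_1,\beta_i]$. By \eqref{eq:Pix},
\begin{equation}\label{eq:edge}
|\Pi(\beta_i)-\Pi(x_1)|\le CD,
\end{equation}
and (ii) follows from \eqref{eq:x1}.

\step{Step 5. An edge next to a gap.} In the situation of (iii) we have $|I_i|\ge c$. Suppose that $n(x_1)\ge k'D$, with $k'$ large. As long as $n\ge n(x_1)/2$ to the right of $x_1$ in $I_i$, \eqref{eq:mu} gives $|\mu-\nu_i|\le C/\sqrt{k'}+o(1)$. So $n_{xx}=\psi'(n)-\mu\ge|\nu_i|/2$ there. Since $n_x(x_1)\ge-C\sqrt D$, this implies $n\ge n(x_1)-CD\ge\frac34n(x_1)$.

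By continuity these bounds hold on all of $I_i$. Then $\frac12|\nu_i||I_i|\le n_x(x_2)-n_x(x_1)\le C\sqrt D$, which is impossible for $D_0$ small. Thus $n(x_1)\le k'D$, and (iii) follows from \eqref{eq:x1} and \eqref{eq:edge}.
\end{proof}

\subsection{Equations for the parameters}

The bound $\rho\le CD^{1/3}$ does not make $\rho$ square integrable in time. We obtain this property from a second moment of the mass between the droplets.

\begin{proposition}[Second moment]\label{pr:V}
Let $V=\sum_{i=1}^N\int\theta_in$, with $\theta_i=\frac12(x-\beta_i)_+(\alpha_{i+1}-x)_+$. Then
\begin{equation}\label{eq:V}
0\le V\le C\rho,\qquad \dot V\le-c\,\cN^2+CD .
\end{equation}
\end{proposition}

\begin{proof}
On $G_i$ we have $n=v$, so $n\le C\rho$. This gives the first bound. Next we use \eqref{eq:speed}, the relation $J=-a(n)\Pi_x$ and an integration by parts:
\begin{align*}
\ddt\int\theta_in&=-a(0)\int_{G_i}\theta_{i,x}\Pi_x+O(\rho\sqrt D)\\
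&=a(0)\Big(\frac{|G_i|}2\big(\Pi(\beta_i)+\Pi(\alpha_{i+1})\big)-\int_{G_i}\Pi\Big)+O(\rho\sqrt D).
\end{align*}
We conclude with Proposition~\ref{pr:static}(ii), (iv) and Young's inequality.
\end{proof}

For two functions of time, we write $f\approx g$ if
\[
f-g=\dot R+O(\cN^2),\qquad\text{with $R$ absolutely continuous and }|R|\le C\rho .
\]
By \eqref{eq:speed}, this relation is preserved under multiplication by a $C^1$ function of the parameters. By \eqref{eq:V},
\begin{equation}\label{eq:negl}
f\approx g\quad\Longrightarrow\quad\Big|\int_s^t(f-g)\Big|\le C\Big(\rho(s)+\rho(t)+\int_s^tD\Big).
\end{equation}

\begin{proposition}[Shapes and positions]\label{pr:mod}
For $F\in C^2((\nu_*,0))$, let $\Phi_F$ be a primitive of $Fm'$. Then
\begin{equation}\label{eq:shape}
\ddt\sum_{i=1}^N\Phi_F(\nu_i)\approx0 .
\end{equation}
Moreover, with $\Lambda(\nu)=\int U/a(U)>0$, there are $C^1$ functions $\Gamma_i$ such that
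\begin{equation}\label{eq:pos}
\ddt\big(X_i-\Gamma_i(\nu_1,\dots,\nu_N)\big)\approx\frac{\Pi(\alpha_i)-\Pi(\beta_i)}{\Lambda(\nu_i)},\qquad1\le i\le N .
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1. The flux inside a droplet.} Let $\kappa=1/2$ if $\bar X_1=0$, and $\kappa=0$ otherwise. With $m_i=m(\nu_i)$, set
\[
y_0=-\kappa m_1,\qquad y_i=y_{i-1}+m_i,\qquad Y_i=y_{i-1}+\int_{-\infty}^xU_i,\qquad J_i=-\p_tY_i .
\]
Since $\cU$ is even, $|Y-Y_i|\le C\rho$ on $[\alpha_i,\beta_i]$ for $1\le i\le N+1$. Let $f$ be a $C^1$ function of $(x,X_i,\nu_i)$. Differentiating $\int_{\alpha_i}^{\beta_i}f\,(Y-Y_i)$ in time and using \eqref{eq:speed}, we find
\begin{equation}\label{eq:transfer}
\int_{\alpha_i}^{\beta_i}fJ\approx\int_{\alpha_i}^{\beta_i}fJ_i .
\end{equation}

\step{Step 2. Energy balance between two cores.} Fix $\zeta\in C_c^\infty(\R)$ equal to $1$ between $K_i$ and $K_{i+1}$, with $\zeta'$ supported in $K_i\cup K_{i+1}$. In this step, sums are over $l\in\{i,i+1\}$. By \eqref{eq:loc}, Proposition~\ref{pr:static}(i) and \eqref{eq:transfer},
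\[
\ddt\int\zeta e(n)\approx\sum_l\int_{K_l}\big(\nu_l\zeta'-(\zeta'U_{l,x})_x\big)J_l=\sum_l\Big(\nu_l\int_{K_l}\zeta'J_l-\int\zeta'U_{l,x}\p_tU_l\Big).
\]
On the other hand, $\int\zeta e(n)=\sum_l\int\zeta e(U_l)+O(\rho)$. So, by \eqref{eq:U},
\[
\ddt\int\zeta e(n)\approx\sum_l\Big(\nu_l\int\zeta\,\p_tU_l-\int\zeta'U_{l,x}\p_tU_l\Big).
\]
Since $\p_tU_l=-\p_xJ_l$, the difference $\int\zeta\,\p_tU_l-\int_{K_l}\zeta'J_l$ equals $\dot y_i$ for $l=i$, and $-\dot y_i$ for $l=i+1$. Subtracting the two relations, we obtain
\begin{equation}\label{eq:neck}
(\nu_i-\nu_{i+1})\,\dot y_i\approx0,\qquad1\le i\le N .
\end{equation}

\step{Step 3. Shapes.} The divided difference of $F$ is a $C^1$ function of two variables, including on the diagonal. Multiplying \eqref{eq:neck} by it gives $F(\nu_i)\dot y_i\approx F(\nu_{i+1})\dot y_i$. Since $F(\nu_i)(\dot y_i-\dot y_{i-1})=\ddt\Phi_F(\nu_i)$, an induction yields
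\begin{equation}\label{eq:sum}
F(\nu_i)\dot y_i\approx F(\nu_1)\dot y_0+\ddt\sum_{l=1}^i\Phi_F(\nu_l),\qquad F(\nu_1)\dot y_0=-\kappa\ddt\Phi_F(\nu_1).
\end{equation}
We have $\nu_{N+1}=\nu_1$, and $y_N-y_0=2M+O(\rho)$ by conservation of mass. Hence $F(\nu_N)\dot y_N\approx F(\nu_1)\dot y_N\approx F(\nu_1)\dot y_0$. Together with \eqref{eq:sum} for $i=N$, this gives \eqref{eq:shape}.

\step{Step 4. Positions.} By \eqref{eq:Pix} and \eqref{eq:transfer},
\[
\Pi(\alpha_i)-\Pi(\beta_i)=\int_{\alpha_i}^{\beta_i}\frac J{a(U_i)}+O(\rho\sqrt D)\approx\int_{\alpha_i}^{\beta_i}\frac{J_i}{a(U_i)} .
\]
The part of $J_i$ which is even about $X_i$ is $\dot X_iU_i-(\dot y_i-\frac12\dot m_i)$. With $\Theta(\nu)=\int_{-w}^w1/a(U)$, the last integral therefore equals $\Lambda(\nu_i)\dot X_i-\Theta(\nu_i)(\dot y_i-\frac12\dot m_i)$. We divide by $\Lambda(\nu_i)$ and apply \eqref{eq:sum} to $F=\Theta/\Lambda$, which is $C^2$. This gives \eqref{eq:pos} with
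\[
\Gamma_i=\sum_{l=1}^i\Phi_F(\nu_l)-\kappa\Phi_F(\nu_1)-\tfrac12\Phi_F(\nu_i).\qedhere
\]
\end{proof}

\section{Convergence as $t\to\infty$}\label{sec:conv}

\begin{theorem}[Convergence to a single steady state]\label{th:conv}
Assume \eqref{eq:psi}--\eqref{eq:b}, and let $(n,J)$ be any weak solution of \eqref{eq:CH}--\eqref{eq:BC} with $0<M<L$. There is a steady state $n_\infty$, with $\max n_\infty<1$, such that
\[
n(t)\to n_\infty\quad\text{in }H^1(\Omega)\text{ as }t\to\infty .
\]
It is either a droplet configuration, or a positive solution of $\psi'(n_\infty)-\p_{xx}n_\infty=\mathrm{const}$ with Neumann boundary conditions.
\end{theorem}

\begin{proof}
By Propositions~\ref{pr:sep} and \ref{pr:omega} and by \eqref{eq:H1}, it suffices to show that $\omega$ has one element. We distinguish three cases.

\step{Case 1. The set $\omega$ contains a positive function $\bar n$.} This case is classical. The energy is analytic near $\bar n$ in $H^1(\T)$ and its Hessian is a Fredholm operator. So the \L ojasiewicz-Simon inequality holds \cite{Si,Ch,AW}: there are $\vartheta\in(0,1/2]$ and $C$ such that
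\[
|E[u]-E[\bar n]|^{1-\vartheta}\le C\inf_{c\in\R}\|\psi'(u)-u_{xx}-c\|_{L^2}
\]
for all $u\in H^2(\T)$ which have the mass of $\bar n$ and are close to $\bar n$ in $H^1$.

Let $h(t)=E[n(t)]-E[\bar n]$, which decreases to $0$. If $h$ vanishes at some time, the solution is stationary afterwards. Otherwise, by \eqref{eq:H1} and \eqref{eq:mu}, we have $-\ddt h^\vartheta\ge c\sqrt D$ at large times, as long as $\|n-\bar n\|_\infty$ stays below a fixed threshold. On such an interval $[s,t]$, \eqref{eq:cont} gives $\|n(t)-n(s)\|_\infty\le Ch(s)^{\vartheta/4}$. If $s$ is large and $n(s)$ is close to $\bar n$, the threshold is never reached. Hence $\omega=\{\bar n\}$.

\step{Case 2. The set $\omega$ contains a droplet configuration $\bar n$ which is not uniform.} Suppose that $\omega\ne\{\bar n\}$, and fix $\delta$ small. By \eqref{eq:cont}, there are regular times $s_k<t_k$ tending to infinity such that $\|n-\bar n\|_\infty\le\delta$ on $[s_k,t_k]$ and
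\[
D(s_k)+D(t_k)\to0,\qquad n(s_k)\to\bar n,\qquad n(t_k)\to\tilde n,\qquad\|\tilde n-\bar n\|_\infty=\delta/2 .
\]
By Proposition~\ref{pr:static}(iv), $\rho(s_k)+\rho(t_k)\to0$. Hence $\tilde n=\sum_iU(\cdot-\tilde X_i;\tilde\nu_i)$, without overlap, where $(\tilde X_i,\tilde\nu_i)$ is the limit of the parameters at $t_k$. Moreover, the right-hand side of \eqref{eq:negl} on $[s_k,t_k]$ tends to $0$.

We first show that the shapes are the same. By \eqref{eq:shape}, $\sum_i\Phi_F(\tilde\nu_i)=\sum_i\Phi_F(\bar\nu_i)$ for every $F$. Let $\sigma$ be a primitive of $m'^2$. It is strictly increasing, since $m$ is analytic and not constant. The choice $F=jm'\sigma^{j-1}$ gives
\[
\sum_{i=1}^N\sigma(\tilde\nu_i)^j=\sum_{i=1}^N\sigma(\bar\nu_i)^j,\qquad j=1,\dots,N .
\]
So $(\tilde\nu_i)$ is a permutation of $(\bar\nu_i)$. We have $|\tilde\nu_i-\bar\nu_i|\le C\delta$, and we may take $C\delta$ smaller than the distance between any two distinct values of the $\bar\nu_i$. Then $\tilde\nu_i=\bar\nu_i$ for all $i$.

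We next consider the displacements $\xi_i=\tilde X_i-\bar X_i$. The widths are unchanged and the droplets of $\tilde n$ do not overlap. Therefore
\[
\xi_i\le\xi_{i+1}\quad\text{whenever $\bar U_i$ and $\bar U_{i+1}$ touch.}
\]
If $\bar U_i$ has a gap on its left, Proposition~\ref{pr:static}(ii), (iii) gives $\Pi(\alpha_i)-\Pi(\beta_i)\ge-CD$. Integrating \eqref{eq:pos} over $[s_k,t_k]$ and passing to the limit, we obtain $\xi_i\ge0$. In the same way, $\xi_i\le0$ if $\bar U_i$ has a gap on its right.

If $\bar n$ has a gap, every maximal chain $\bar U_i,\dots,\bar U_j$ of touching droplets thus satisfies $0\le\xi_i\le\dots\le\xi_j\le0$. If $\bar n$ has no gap, the sequence $(\xi_i)$ is non-decreasing and periodic, hence constant, and it vanishes because $\bar n$ and $\tilde n$ are even. In both situations $\tilde n=\bar n$, which is a contradiction.

\step{Case 3. All elements of $\omega$ are uniform configurations.} Such a configuration satisfies $Nw(\nu)=L$ and $Nm(\nu)=2M$. Here $\nu$ lies in a compact subset of $(\nu_*,0)$ and $N$ is bounded. Since $m$ is analytic and not constant, there are finitely many pairs $(N,\nu)$. Each pair gives two even configurations. So $\omega$ is finite and connected, and it has one element.
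\end{proof}

\section{Stability and absence of coarsening}\label{sec:stab}

We say that a droplet configuration is \emph{separated} if any two consecutive droplets on $\T$ are separated by a gap. In $\Omega$, this allows half-droplets centered at the walls.

\begin{theorem}[Stability of separated droplets]\label{th:stab}
Let $\bar n$ be a separated configuration with $m'(\bar\nu_i)<0$ for all $i$; for the potential \eqref{eq:example} this condition always holds. There are $\eta_0,C>0$ with the following property. If $\eta=\|n(0)-\bar n\|_{H^1}\le\eta_0$, then every weak solution satisfies, for all $t\ge0$,
\[
\|n(t)-\bar n\|_{H^1}\le C\sqrt\eta,\qquad \|n(t)-n_\infty\|_{H^1}^2+E[n(t)]-E[n_\infty]\le\frac{C\eta}{1+\eta t},
\]
and $n_\infty$ is a separated configuration with the same number of droplets as $\bar n$.
\end{theorem}

By Theorem~\ref{th:conv}, the same rate holds at large times for every solution whose limit is such a configuration.

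Let $\cE_i$ be the energy of a droplet as a function of its mass, near $m(\bar\nu_i)$. By \eqref{eq:U}, $\cE_i'=\nu<0$ and $\cE_i''=1/m'(\nu)<0$. So if $\bar n$ has at least two droplets or half-droplets in $\Omega$, a small exchange of mass lowers the energy. Such a state is stable without being a local minimizer.

\begin{proof}
\textit{Step 1. The potential \eqref{eq:example}.} By \eqref{eq:U}, the droplet of height $A$ has mass
\[
\sqrt2\int_0^1\sqrt r\,\Big(\frac{q(Ar)-q(A)}{A^3}\Big)^{-1/2}dr .
\]
For \eqref{eq:example}, the power series of $\psi$ gives
\[
\frac{q(Ar)-q(A)}{A^3}=\frac{n^*(1-r^2)}{3A}-(1-n^*)\sum_{j\ge4}\frac{A^{j-4}(1-r^{j-1})}j .
\]
This has a negative derivative in $A$. Since $q'(A)<0$, we obtain $m'(\nu)<0$.

\smallskip
We return to the general case. We work on the maximal interval $[0,T)$ on which $\|n-\bar n\|_{H^1}<\delta$, with $\delta$ small, so that Section~\ref{sec:near} applies. Let $(\zeta_i)$ be a smooth periodic partition of unity on $\R$, with $\zeta_i=1$ near the support of $\bar U_i$ and $\zeta_i'$ supported inside the two adjacent gaps. Set
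\[
M_i=\int\zeta_in,\qquad E_i=\int\zeta_ie(n),\qquad H_i=E_i-\cE_i(M_i).
\]

\step{Step 2. Coercivity.} We claim that, for $\delta$ small,
\begin{equation}\label{eq:coer}
c\lambda_i^2\le H_i\le C\rho,\qquad\text{where }\lambda_i^2=\int\zeta_i(v_x^2+v^2).
\end{equation}
Let $r_i=\int_{\{U_i=0\}}\zeta_in\ge0$. Taylor's formula and \eqref{eq:U} give
\begin{equation}\label{eq:H}
H_i=|\nu_i|\,r_i+\frac12\int\zeta_i\big(v_x^2+\psi''(U_i)v^2\big)-\frac{(\int\zeta_iv)^2}{2m'(\nu_i)}+O(\delta\lambda_i^2),
\end{equation}
and the upper bound follows.

For the lower bound we adapt a standard argument for solitary waves \cite{We}. Let $I$ be the interior of the support of $\bar U_i$. On $H_0^1(I)$, consider the quadratic forms
\[
B(u)=\int_I\big(u_x^2+\psi''(\bar U_i)u^2\big),\qquad Q(u)=B(u)-\frac{(\int_Iu)^2}{m'(\bar\nu_i)} .
\]
Both $\p_x\bar U_i$ and $\p_\nu\bar U_i$ belong to $H^1_0(I)$, and the operator $-\p_{xx}+\psi''(\bar U_i)$ maps them to $0$ and $1$. The first has exactly one zero in $I$, so $0$ is the second Dirichlet eigenvalue. The second satisfies $B(\p_\nu\bar U_i)=m'(\bar\nu_i)<0$, and it is $B$-orthogonal to the functions of mean zero. Hence $B(u_0)>0$ for every $u_0$ of mean zero which is not a multiple of $\p_x\bar U_i$; otherwise $B$ would be non-positive on a space of dimension three. Since $Q(u_0+\tau\p_\nu\bar U_i)=B(u_0)$, the form $Q$ is non-negative and vanishes only on the span of $\p_x\bar U_i$ and $\p_\nu\bar U_i$.

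Suppose now that $H_i\le o(\lambda_i^2)$, with $\lambda_i>0$, along a sequence of non-negative functions tending to $\bar n$ in $H^1$. By \eqref{eq:H}, $r_i\le C\lambda_i^2$. Hence the integrals of $\zeta_iv/\lambda_i\ge0$ and of $\zeta_iv^2/\lambda_i^2$ over $\{U_i=0\}$ tend to $0$. Along a subsequence, $v/\lambda_i$ converges near $\bar I$, uniformly and weakly in $H^1$, to a function $u\in H_0^1(I)$ extended by $0$. By \eqref{eq:H}, $Q(u)\le0$, and \eqref{eq:orth} then forces $u=0$. Using \eqref{eq:H} again, we get $\int\zeta_iv_x^2=o(\lambda_i^2)$. Since also $\int\zeta_iv^2=o(\lambda_i^2)$, this contradicts the definition of $\lambda_i$.

\step{Step 3. Energy flux through the gaps.} Let $\chi\ge0$ be a smooth cut-off supported inside the gaps and equal to $1$ on the support of $\zeta_i'$. On its support, $n=v\le C\delta$. The definition of $\Pi$ gives $(nn_{xx})_x=n_xn_{xx}+n\psi''(n)n_x-\Pi_x$. Integrating by parts,
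\[
\int\chi^2nn_{xx}^2=-2\int\chi\chi'nn_xn_{xx}-\int\chi^2n_x\big(n_xn_{xx}+n\psi''(n)n_x-\Pi_x\big),
\]
and
\[
-\int\chi^2n_x^2n_{xx}=\frac23\int\chi\chi'n_x^3=-\frac23\int n\,(\chi\chi'n_x^2)_x .
\]
Young's inequality and \eqref{eq:Pix} then give $\int\chi^2nn_{xx}^2\le C\delta\rho^2+C\rho\sqrt{\delta D}$. The last integral in \eqref{eq:loc} is at most $C\sqrt D\,\big(\int\chi^2n(n_{xx}^2+n_x^2+n^2)\big)^{1/2}$ in absolute value. Therefore
\begin{equation}\label{eq:Ei}
\dot E_i=-\int\zeta_i\frac{J^2}{b(n)}+O(\delta^{1/4}\cN^2).
\end{equation}

\step{Step 4. A Lyapunov functional.} Let $\hat m_i=\cE_i^{-1}(E_i)$ be the mass of the droplet whose energy is $E_i$. Since $\cE_i'<0$, the difference $M_i-\hat m_i$ is comparable to $H_i$. For a small $\tau>0$, set
\[
\cL=\sum_{i=1}^N(M_i-\hat m_i)+\tau V=2M-\sum_{i=1}^N\hat m_i+\tau V .
\]
By \eqref{eq:coer} and \eqref{eq:V}, $c\rho^2\le\cL\le C\rho$. By \eqref{eq:Ei} and \eqref{eq:V},
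\[
\dot\cL\le-cD+C\delta^{1/4}\cN^2+\tau\,(CD-c\,\cN^2).
\]
We fix $\tau$ small, and then $\delta$ small. This gives $\dot\cL\le-c\,\cN^2\le-c'\cL^2$. Since $\cL(0)\le C\eta$, we obtain, for $t<T$,
\begin{equation}\label{eq:decay}
\rho(t)^2+\int_t^T\cN^2\le C\cL(t)\le\frac{C\eta}{1+\eta t}.
\end{equation}

\step{Step 5. Conclusion.} We have $m_i-\hat m_i=O(\rho)$, and $\ddt\hat m_i=O(\cN^2)$ by \eqref{eq:Ei}. Hence $\dot m_i\approx0$, and so $\dot\nu_i\approx0$. By Proposition~\ref{pr:static}(iii), the right-hand side of \eqref{eq:pos} is $O(D)$. Integrating these relations and using \eqref{eq:decay}, we find, for $s<t<T$,
\[
\|n(t)-n(s)\|_{H^1}\le C\Big(\rho(s)+\rho(t)+\int_s^t\cN^2\Big)\le C\Big(\frac\eta{1+\eta s}\Big)^{1/2}.
\]
With $s=0$, this shows that $T=\infty$ when $\eta_0$ is small, and it gives the first estimate. Letting $t\to\infty$ gives the rate in $H^1$. The limit is a separated configuration with $N$ droplets, because $\rho\to0$ and the parameters stay close to those of $\bar n$. Finally, $E[n(t)]-E[n_\infty]=\int_t^\infty D$ is bounded by \eqref{eq:decay}.
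\end{proof}

\section{Conclusion}

In one dimension, every weak solution of the Cahn-Hilliard model of living tissues selects a single steady state, in spite of the continua of steady states that the degenerate mobility creates. For the standard potential, separated aggregates of arbitrary sizes persist for all time under small perturbations. The final pattern therefore depends on the initial data and is not determined by minimization of the energy.

Three restrictions are used in the proofs. The dimension enters through the scalar stress $\Pi$, which is determined by the flux up to a constant. The condition $\psi''(0)=0$ excludes droplets of arbitrarily small height and is used in Proposition~\ref{pr:static}(iv). The linear vanishing of $b$ is used at the edges of the droplets and in Proposition~\ref{pr:V}. We have not treated higher dimensions, potentials with $\psi''(0)<0$, the relaxed system of \cite{PP}, or more degenerate mobilities. In the last case, the observations of \cite{Li} suggest that convergence may fail.

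\end{document}
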